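\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\ric}{\textbf{Rc}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The generalized Li-Yau estimate]{A short proof of the generalized Li-Yau estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of P.~W.~Y. Lee's sharp Li-Yau estimate for linear parabolic equations with drift and potential on complete manifolds of non-negative Ricci curvature. The proof is a single comparison with an explicit barrier. It needs no cut-off function, and the gradient of the potential does not enter the computation. We also show that the bound on this gradient can be replaced by a quadratic upper bound on the potential. This brings the Ornstein-Uhlenbeck equation, for which equality is attained, within the scope of the theorem.
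\end{abstract}

\maketitle

\section{Introduction}

Differential Harnack inequalities are pointwise bounds on the derivatives of positive solutions of parabolic equations, from which Harnack inequalities follow by integration. The basic example is due to Li and Yau \cite{LiYa}. On a complete $n$-dimensional manifold of non-negative Ricci curvature, every positive solution of $\dot\rho_t=\Delta\rho_t$ satisfies
\begin{equation}\label{LiYau}
\Delta\log\rho_t\geq-\frac{n}{2t},
\end{equation}
with equality for the Euclidean heat kernel.

Equations with a potential were also treated in \cite{LiYa}. The sharp dependence on time in that setting was found by Lee \cite{Le}. He considered the equation
\begin{equation}\label{eq}
\dot\rho_t=\Delta\rho_t+\left<\nabla U_1,\nabla\rho_t\right>+U_2\rho_t,
\end{equation}
where $U_1$ and $U_2$ are smooth and independent of time, together with the potential
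\[
V:=\Delta U_1+\frac12|\nabla U_1|^2-2U_2.
\]
The purpose of this paper is to give a simple proof of his main result.

\begin{thm}\label{main}(Generalized Li-Yau estimate \cite{Le})
Let $M$ be a complete $n$-dimensional Riemannian manifold of non-negative Ricci curvature. Suppose that $\Delta V\leq nk^2$ and that $|\nabla V|$ is bounded. Then every positive solution of (\ref{eq}) on $M\times(0,T_0)$, where $0<T_0\leq\infty$, satisfies
\begin{equation}\label{est}
\Delta\log\rho_t+\frac12\Delta U_1\geq-\frac{nk}{2}\coth(kt).
\end{equation}
\end{thm}

For $k=0$ we read $k\coth(kt)$ as $1/t$, so (\ref{LiYau}) is a special case. Nothing is assumed about $\rho_t$ at infinity or as $t\to0$. Completeness is implicit in \cite{Le}, and the solution $e^{-t}\sin x$ of the heat equation on $(0,\pi)$ shows that it is needed.

Equality holds in (\ref{est}) for $M=\Real^n$, $U_1=-\frac k2|x|^2$ with $k>0$, $U_2\equiv0$, and
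\[
\rho_t(x)=\left(1-e^{-2kt}\right)^{-n/2}\exp\left(-\frac{k|x|^2}{2(e^{2kt}-1)}\right).
\]
In this example from \cite{Le}, however, $V=\frac{k^2}{2}|x|^2-nk$ has unbounded gradient. A small change in our argument covers it as well.

\begin{thm}\label{quad}(Potentials of quadratic growth)
Theorem \ref{main} remains true if the bound on $|\nabla V|$ is replaced by the weaker assumption that $V\leq C(1+d(x_0,\cdot)^2)$ for some point $x_0$ and some constant $C\geq0$.
\end{thm}

On a compact manifold, (\ref{est}) follows at once from the Bochner formula and the maximum principle, so the whole difficulty lies in the localization. The semigroup proof in \cite{Le}, modelled on \cite{BaLe}, and the recent duality proof of (\ref{LiYau}) in \cite{GoPe} are given for compact manifolds. Andrews, Hauer, and Slegers \cite{AnHaSl} obtain sharp Harnack inequalities from a multi-point maximum principle. In the non-compact case they assume that $V$ is bounded below and that $M$ is exhausted by domains satisfying a convexity condition. The only proof of Theorem \ref{main} in full generality known to us is the one in the last section of \cite{Le}, which follows the cut-off method of \cite{LiYa}.

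We keep Li and Yau's idea of perturbing the quantity to be estimated so that it controls the gradient of the solution. We depart from that proof in two ways. Let $h_t=-2\log\rho_t-U_1$, so that (\ref{est}) is an upper bound for $\Delta h_t$. First, we perturb $\Delta h_t$ by a multiple of $\dot h_t$ alone. Since $\dot h_t$ solves the linearized equation exactly, this creates no error term. Second, we subtract a function which blows up at the boundary of a ball, instead of multiplying by a cut-off function and a weight in time. The linearized operator then acts on each term separately, and the proof ends with the inequality $(b+P)^2\geq b^2+P^2$ for positive $b$ and $P$. Remark \ref{compare} lists the steps that are saved.

Both ideas have precedents. For elliptic equations, hypotheses on the size of the potential replace those on its gradient in the works of J.~Li \cite{Li}, Negrin \cite{Ne}, and Melas \cite{Me}. Barriers which blow up at the boundary go back to Keller \cite{Ke} and Osserman \cite{Os}, and ours has the standard explicit form (see \cite{Br}). Calabi \cite{Ca} brought such comparison arguments to manifolds, and we use his treatment of the cut locus. Singular barriers were added to Harnack quantities on boxes in $\Real^n$ by Cao, Cerenzia, and Kazaras \cite{CaCeKa}. The proofs below do not rely on any result of these papers or of \cite{Le,LiYa}.

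In section 2, we record the evolution equations and the inequality satisfied by the barrier. In section 3, we prove a local estimate and deduce Theorem \ref{main}. Section 4, which is not needed for Theorem \ref{main}, contains the proof of Theorem \ref{quad}.

\smallskip

\section{Preliminaries}

In this section, we fix the notation and prove two lemmas. From now on $M$ is complete and connected, $\ric\geq0$, $\Delta V\leq nk^2$, and $\rho_t$ is a positive (hence smooth) solution of (\ref{eq}). Besides the compactness of closed balls, we use two textbook facts (see \cite{Pe}).
\begin{enumerate}
\item (Bochner formula) Every smooth function $f$ satisfies
\[
\tfrac12\Delta|\nabla f|^2=|\nabla^2f|^2+\left<\nabla f,\nabla\Delta f\right>+\ric(\nabla f,\nabla f).
\]
\item (Laplacian comparison) If $y$ is an interior point of a minimizing geodesic ending at $x$, then $d_y:=d(y,\cdot)$ is smooth near $x$, where it satisfies $|\nabla d_y|=1$ and $\Delta d_y\leq(n-1)/d_y$.
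\end{enumerate}

We drop the subscript $t$ and set $h=-2\log\rho-U_1$. Dividing (\ref{eq}) by $\rho$ gives
\[
\partial_t\log\rho=\Delta\log\rho+\left|\nabla\log\rho+\tfrac12\nabla U_1\right|^2-\tfrac14|\nabla U_1|^2+U_2,
\]
that is,
\begin{equation}\label{HJ}
\dot h+\frac12|\nabla h|^2=\Delta h+V.
\end{equation}
The linearization of this equation is the operator
\[
Lu:=\dot u-\Delta u+\left<\nabla h,\nabla u\right>.
\]

Let $a(t)=nk\coth(kt)$. This function is positive, tends to $\infty$ as $t\to0$, and solves $\dot a=nk^2-a^2/n$. The estimate (\ref{est}) says that $\Delta h\leq a$.

Finally, fix $x_0\in M$, $R>0$, and $0<\eps\leq\frac12$. Let $r=d(x_0,\cdot)$ and define, on the ball $B_R=\{r<R\}$,
\begin{equation}\label{phi}
\phi=\frac{AR^2}{(R^2-r^2)^2},\qquad P=\phi+\frac\eps2|\nabla h|^2,\qquad\text{where } A=\frac{48n^2}{\eps}.
\end{equation}

\begin{lem}\label{evol}
We have $L\dot h=0$ and $L\Delta h\leq nk^2-\frac1n(\Delta h)^2$.
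\end{lem}

\begin{lem}\label{barrier}
Near any point $x_1\in B_R$ there is a smooth function $q\geq r^2$ such that
\begin{equation}\label{q}
q=r^2,\qquad|\nabla q|=2r,\qquad\Delta q\leq4n\qquad\text{at }x_1.
\end{equation}
Moreover, $\tilde\phi:=AR^2/(R^2-q)^2$ satisfies $-L\tilde\phi\leq\frac{1}{2n}P^2$ at $x_1$ for all times.
\end{lem}

\begin{proof}[Proof of Lemma \ref{evol}]
The first claim is the time derivative of (\ref{HJ}). By the Bochner formula, the Laplacian of (\ref{HJ}) is
\[
L\Delta h=\Delta V-|\nabla^2h|^2-\ric(\nabla h,\nabla h).
\]
The second claim follows since $|\nabla^2h|^2\geq\frac1n(\Delta h)^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{barrier}]
If $x_1=x_0$, take $q=r^2$. Otherwise, let $y$ be the midpoint of a minimizing geodesic from $x_0$ to $x_1$ and take $q=(d(x_0,y)+d_y)^2$. Then $q\geq r^2$ by the triangle inequality. At $x_1$ we have $q=r^2$, $|\nabla q|=2r$, and $\Delta q=2+2r\Delta d_y\leq2+4(n-1)$. This gives (\ref{q}).

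Both $r^2$ and $R^2-r^2$ are at most $R^2$. So, at $x_1$,
\[
\begin{split}
|\nabla\tilde\phi|^2&=\frac{4A^2R^4|\nabla q|^2}{(R^2-r^2)^6}\leq\frac{16}{A}\phi^3,\\
\Delta\tilde\phi&=\frac{2AR^2\Delta q}{(R^2-r^2)^3}+\frac{6AR^2|\nabla q|^2}{(R^2-r^2)^4}\leq\frac{8n+24}{A}\phi^2\leq\frac{16n}{\eps A}\phi^2.
\end{split}
\]
By Young's inequality and the choice of $A$,
\[
-L\tilde\phi\leq\Delta\tilde\phi+\frac{n|\nabla\tilde\phi|^2}{2\eps\phi}+\frac{\eps\phi|\nabla h|^2}{2n}\leq\frac{\phi^2+\eps\phi|\nabla h|^2}{2n}\leq\frac{P^2}{2n}.\qedhere
\]
\end{proof}

\smallskip

\section{A local version of the generalized Li-Yau estimate}

In this section, we obtain Theorem \ref{main} from the following estimate, which requires no growth condition on $V$.

\begin{thm}\label{local}
Let $m=\sup_{B_R}V$. At the point $x_0$ and at every time $t\in(0,T_0)$,
\[
(1-\eps)\Delta h+\eps\dot h\leq\frac{a(t)}{1-\eps}+\eps m+\frac{48n^2}{\eps R^2}.
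\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{local}]
It is enough to prove the estimate at time $T$ for solutions which are smooth and positive on $M\times[0,T]$. Indeed, we can apply this case to $\rho_{\tau+\,\cdot}$ with $T=t-\tau$ and let $\tau\to0$.

Let $b=a/(1-\eps)$. The equation for $a$ gives
\begin{equation}\label{b}
\dot b\geq nk^2-\frac{1-\eps}{n}\,b^2.
\end{equation}
We claim that
\[
Z:=(1-\eps)\Delta h+\eps(\dot h-m)-b-\phi\leq0\quad\text{on }B_R\times(0,T].
\]
At $(x_0,T)$ this is the desired estimate.

Suppose that the claim fails. The terms involving $h$ are bounded on $B_R\times[0,T]$, so $Z\to-\infty$ uniformly as $t\to0$ or $r\to R$. Hence $Z$ has a positive maximum at some point $(x_1,t_1)$. By (\ref{HJ}) and $V\leq m$, we have $Z\leq\Delta h-b-P$. Therefore $\Delta h>b+P$ at $(x_1,t_1)$, and so
\begin{equation}\label{key}
(\Delta h)^2-b^2>P^2.
\end{equation}

Let $\tilde Z$ be obtained from $Z$ by replacing $\phi$ with the function $\tilde\phi$ of Lemma \ref{barrier}. Near $(x_1,t_1)$ it is smooth and $\tilde Z\leq Z$, with equality at $(x_1,t_1)$. Thus $\partial_t\tilde Z\geq0$, $\nabla\tilde Z=0$, and $\Delta\tilde Z\leq0$ at this point. The two lemmas, (\ref{b}), and (\ref{key}) now give
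\[
\begin{split}
0\leq L\tilde Z&=(1-\eps)L\Delta h-\dot b-L\tilde\phi\\
&\leq-\frac{1-\eps}{n}\left((\Delta h)^2-b^2\right)+\frac{P^2}{2n}<0,
\end{split}
\]
because $1-\eps\geq\frac12$. This contradiction proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix any $x_0$ and $t$. If $|\nabla V|\leq C$, then $m\leq V(x_0)+CR$. Take $\eps=R^{-3/2}$ in Theorem \ref{local} and let $R\to\infty$. We obtain $\Delta h\leq a$ at $(x_0,t)$, which is (\ref{est}).
\end{proof}

\begin{rem}\label{compare}
Let $\alpha=1/(1-\eps)$. Up to factors and summands which depend only on time, the quantities estimated in \cite{LiYa,Le} and in Theorem \ref{local} are, respectively,
\[
\tfrac12|\nabla h|^2+\alpha\dot h-\alpha V\qquad\text{and}\qquad\tfrac12|\nabla h|^2+\alpha\dot h-V.
\]
Applying $L$ to the first one produces the term $(1-\alpha)\left<\nabla h,\nabla V\right>$, which is the reason for the bound on $|\nabla V|$ in \cite{Le}. After multiplying by a cut-off function, that proof introduces the ratio of the squared gradient to the estimated quantity, solves a second Riccati equation depending on $\alpha$, and compares two hyperbolic cotangents. It then follows the largest zero of an auxiliary function through two successive limits. None of these steps is needed above.
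\end{rem}

\smallskip

\section{On potentials of quadratic growth}

In this section, we prove Theorem \ref{quad}. When $m$ is of order $R^2$, no choice of $\eps$ makes both error terms in Theorem \ref{local} small. We therefore replace the constant $m$ by a multiple of $1+r^2$, and we absorb the resulting error by letting the perturbation grow exponentially in time.

\begin{proof}[Proof of Theorem \ref{quad}]
The assumption $V\leq C(1+r^2)$ holds for every base point $x_0$, with $C$ depending on $x_0$. As before, it is enough to prove $\Delta h\leq a$ at $(x_0,T)$ when $h$ is smooth on $M\times[0,T]$. By (\ref{HJ}),
\begin{equation}\label{E}
E:=\Delta h-\dot h+(C+1)(1+r^2)\geq\frac12|\nabla h|^2+1+r^2.
\end{equation}
Fix $0<\delta\leq\frac12$ and let
\[
\mu=4n(C+1),\qquad\sigma(t)=\delta e^{\mu(t-T)},\qquad\eps=\sigma(0),\qquad b=\frac{a}{1-\delta}.
\]
Then $\eps\leq\sigma\leq\delta$ on $[0,T]$, and (\ref{b}) holds with $\delta$ in place of $\eps$. With $\phi$ and $P$ as in (\ref{phi}), we have on $B_R\times(0,T]$
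\[
Z:=\Delta h-\sigma E-b-\phi\leq\Delta h-b-P.
\]

Suppose that $Z$ is positive somewhere. As in section 3, it has a positive maximum at a point $(x_1,t_1)$, and (\ref{key}) holds there. Let $\tilde E$ and $\tilde Z$ be obtained by replacing $r^2$ throughout with the function $q$ of Lemma \ref{barrier}. Then $\tilde Z\leq Z$ near $(x_1,t_1)$ with equality at that point, so $L\tilde Z\geq0$ there. At the same point, (\ref{q}) and (\ref{E}) give
\[
-Lq\leq4n+2r|\nabla h|\leq4n+r^2+|\nabla h|^2\leq4nE.
\]
Since $L\dot h=0$, it follows that
\[
L(\sigma\tilde E)=\sigma\left(\mu E+L\Delta h+(C+1)Lq\right)\geq\sigma L\Delta h.
\]
By the two lemmas and (\ref{key}), we arrive at the contradiction
\[
\begin{split}
0\leq L\tilde Z&\leq(1-\sigma)L\Delta h-\dot b-L\tilde\phi\\
&\leq-\frac{1-\delta}{n}\left((\Delta h)^2-b^2\right)+\frac{P^2}{2n}<0.
\end{split}
\]

Hence $Z\leq0$. At $(x_0,T)$ this reads
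\[
\Delta h\leq\delta E+\frac{a(T)}{1-\delta}+\frac{48n^2}{\eps R^2}.
\]
Neither $E$ nor $\eps$ depends on $R$, and $E$ does not depend on $\delta$. We finish by letting $R\to\infty$ and then $\delta\to0$.
\end{proof}

\end{document}
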